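\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\MS}{\mathcal S}
\newcommand{\MX}{\mathcal X}
\newcommand{\MY}{\mathcal Y}
\newcommand{\BF}{\mathbb F}

\title{\bf Bounded Interaction Costs Exactly a Factor of Two\\ in Compression with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orlitsky studied the number of bits that Alice and Bob must exchange, in the worst case, for Bob to learn Alice's input when he holds a list that contains it. He showed that two messages come within a factor $4$ of the best protocol with unlimited interaction, and Naor, Orlitsky and Shor showed that four messages come within a factor $3$. We determine the best factor that a bounded number of messages can approach: it is $2$. Our main result converts any protocol of $C$ bits into one with $2k$ messages and $(2+\frac1{k-1})C+O(k\log C)$ bits. Matching examples show that the constant $2$ cannot be lowered with $o(C/\log C)$ messages. Among protocols whose message lengths are fixed in advance, as ours are, the excess of order $1/k$ is also necessary.
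\end{abstract}

\section{Introduction}

Let $\MS\subseteq\MX\times\MY$ be a finite set known to two players. Alice holds $x$ and Bob holds $y$, where $(x,y)\in\MS$, and Bob has to find $x$ without error. At the outset he knows that $x$ lies in the {\it list} $E(y)=\{x':(x',y)\in\MS\}$, which Alice does not know.

In a {\it protocol}, each player decides at every step, from his or her own input and the bits exchanged so far, whether to send $0$, send $1$, listen or stop. On each pair in $\MS$ and at each step, either one player sends and the other listens, or both stop and Bob outputs $x$. A {\it message} is a maximal run of bits from one player. Let $C_m(\MS)$ be the least worst-case number of bits in a protocol with at most $m$ messages, and let $C_\infty(\MS)$ be the same quantity with no limit on the messages. The price of using only $m$ messages is measured by
$$
F_m(C)=\max\{C_m(\MS):C_\infty(\MS)\le C\},\qquad \rho_m=\limsup_{C\to\infty}\frac{F_m(C)}{C}.
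$$

Orlitsky \cite{O1} proved that $C_2\le4C_\infty+3$, so $\rho_2\le4$. Naor, Orlitsky and Shor \cite{NOS} proved that $\rho_4\le3$. In the other direction, $\rho_2\ge2$ by Orlitsky \cite{O2} and $\rho_3\ge2$ by Zhang and Xia \cite{ZX}; see also \cite{ACZ}. For $m\ge4$ the best published bounds that we know of are $1\le\rho_m\le3$. Below we improve the upper bound for every $m\ge6$ and show that $\rho_m\to2$. We first fix notation and describe the question and the method.

{\bf Notation.} Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. The {\it density} of a subset of a finite set is the fraction of that set which it occupies. A {\it round} is a message from Bob followed by one from Alice. A protocol is {\it fixed-length} if the length of each message is the same on all inputs, with empty messages allowed. We write $\rho^*_{2k}$ for the analogue of $\rho_{2k}$ in which the $2k$-message protocol must consist of $k$ fixed-length rounds. If $X$ is a sum of independent indicators with mean $\mu$, we use the Chernoff bounds $\Pr[X\ge K]\le2^{-K}$ for $K\ge6\mu$ and $\Pr[X\le\mu/2]\le\exp(-\mu/8)$.

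\subsection{Motivation}

The problem above is zero-error compression when the receiver has side information that is hidden from the sender. Interaction can help enormously. Suppose the lists are all the pairs in $[N]$. One message needs $\log N$ bits. With two messages, Bob names a position where his two candidates differ and Alice sends her bit there, for a total of about $\log\log N$ bits. By Orlitsky's theorem, any further saving is at most a constant factor. He asked whether some fixed number of messages removes this factor too \cite{O1,O3}. The limit of $\rho_m$ is the quantitative form of his question.

Our method has a parallel in work on a different compression problem, that of uncertain priors \cite{HS}. There Golowich \cite{G}, extending Erd\H{o}s et al.~\cite{EFHKRS}, colors a graph by repeatedly truncating its vertices. What matters at each step is that a neighborhood has few {\it images} under the truncation, however many vertices it contains. The images are then told apart by an independent family of sets \cite{KS} that is fixed in advance. We truncate Alice's strategy in an optimal protocol. Its truncation to $b$ bits from Bob has length about $2^b$, but the part of a list that needs this truncation has at most $2^{C-b}$ images. Since the product is the same for every $b$, a single index set of hash functions can serve all the truncations together.

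\subsection{Overview of results}

Our main result is the following simulation. It is proved in Section~\ref{sec:upper}, using the hash families of Section~\ref{sec:hash}.

\begin{theorem}\label{thm:upper}
Let $2\le k\le C$ be integers. If $C_\infty(\MS)\le C$, then $\MS$ has a fixed-length protocol with $k$ rounds and at most
$$\Big(2+\frac1{k-1}\Big)C+O(k\log C)$$
bits. The implied constant is absolute.
\end{theorem}

The case $k=2$ recovers the bound of \cite{NOS}. In that case the protocol pays $C$ three times. Bob chooses a map that shortens Alice's input, Bob chooses a hash function for the shortened input, and Alice sends the hash value. The new point is that with more rounds the first two payments can be made with the same bits. Each choice of a hash function also serves to select a better shortening map for the next round.

In Section~\ref{sec:lower} we check that the constant $2$ is the right one.

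\begin{theorem}\label{thm:lower}
For all sufficiently large $\ell$ and all $1\le k\le\ell$, there is a set $\MS$ with
$$C_{2k+2}(\MS)\le\ell+O(k\log\ell)\quad\text{and}\quad C_{2k}(\MS)\ge2\ell-O(k\log\ell).$$
\end{theorem}

\begin{corollary}\label{cor:limit}
We have $\lim_{m\to\infty}\rho_m=2$. Moreover, if $m=m(C)$ tends to infinity and $m=o(C/\log C)$, then $F_m(C)=(2+o(1))C$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:upper} with $k=\min(\lfloor m/2\rfloor,\lfloor\sqrt C\rfloor)$. Apply Theorem~\ref{thm:lower} with $k=\lceil m/2\rceil$ and a suitable $\ell=C-O(m\log C)$.
\end{proof}

Our last result shows that the term $1/(k-1)$ has the correct order for the kind of protocol that Theorem~\ref{thm:upper} constructs. Table~\ref{tab:bounds} collects the bounds.

\begin{theorem}\label{thm:fixed}
For every $k\ge1$ we have $\rho^*_{2k}\ge2+\frac1{10k}$. Hence $\rho^*_{2k}=2+\Theta(1/k)$.
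\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Quantity & Published range & Lower bound here & Upper bound here\\\hline
$\rho_{2k},\ \rho_{2k+1}$ \ ($k\ge2$) & $[1,3]$ & $2$ & $2+\frac1{k-1}$\\\hline
$\lim_m\rho_m$ & $[1,3]$ & $2$ & $2$\\\hline
$\rho^*_{2k}$ \ ($k\ge2$) & -- & $2+\frac1{10k}$ & $2+\frac1{k-1}$\\\hline
\end{tabular}
\caption{The worst-case price of a bounded number of messages.}
\label{tab:bounds}
\end{table}

\section{Hash Families and Digests}\label{sec:hash}

We need two families of hash functions. Both come from the usual argument with random functions and a union bound. The first plays the part that independent families of sets play in \cite{EFHKRS,G}. It bounds the number of collisions in a small set, {\it summed over the whole family}, by a quantity that does not depend on the size of the family.

\begin{lemma}\label{lem:few}
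Let $d,t,r$ be positive integers, and let $A,U$ be finite sets with $|A|\le2^d$ and $2^r\ge2t^2|U|$. There are maps $\theta_u:A\to\{0,1\}^r$, $u\in U$, with the following property. For every $Z\subseteq A$ with $|Z|\le t$, there are at most $2(d+1)t$ pairs $(u,z)\in U\times Z$ such that $\theta_u(z)=\theta_u(z')$ for some $z'\in Z\setminus\{z\}$.
\end{lemma}

\begin{proof}
Choose the maps uniformly and independently. Fix $Z$ and order it. Call $(u,z)$ a {\it repeat} if $\theta_u(z)=\theta_u(z')$ for some earlier $z'\in Z$. If we expose the values in order, each pair is a repeat with conditional probability at most $t2^{-r}$. So there are at least $M$ repeats with probability at most $(t|U|\cdot t2^{-r})^M\le2^{-M}$.

There are at most $(|A|+1)^t\le2^{(d+1)t}$ sets $Z$. Taking $M=(d+1)t+1$, we find maps for which every $Z$ has at most $(d+1)t$ repeats. The number of pairs counted in the lemma is at most twice the number of repeats.
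\end{proof}

The second family splits any set of short strings evenly.

\begin{lemma}\label{lem:split}
Let $d,q,R$ be positive integers with $R\ge4(d+2)q$, and put $\lambda=\log(12q)+2$. There are maps $\psi_\sigma:\{0,1\}^d\to[12q]$, $\sigma\in[R]$, with the following property. For every $Z\subseteq\{0,1\}^d$, at least $R/2$ of the indices $\sigma$ are such that each fiber of $\psi_\sigma$ contains at most $|Z|/(2q)+\lambda$ elements of $Z$.
\end{lemma}

\begin{proof}
Choose the maps uniformly and independently, and fix $Z$ with $|Z|=N\ge1$. A fiber contains $N/(12q)$ elements of $Z$ on average. Hence a given $\sigma$ fails with probability at most $12q\cdot2^{-N/(2q)-\lambda}=2^{-N/(2q)-2}$. The probability that at least $R/2$ indices fail is at most
$$2^R\cdot2^{-(R/2)(N/(2q)+2)}=2^{-RN/(4q)}\le2^{-(d+2)N}.$$
There are at most $2^{dN}$ sets of size $N$, and $\sum_{N\ge1}4^{-N}<1$.
\end{proof}

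\subsection{Truncated strategies: basic facts}

Fix a protocol for $\MS$ that uses at most $C$ bits, and extend Alice's decisions arbitrarily to bit strings that never occur. Let $0\le b\le C$ and $\beta\in\{0,1\}^b$. Run Alice on input $x$, giving her the next bit of $\beta$ whenever she listens. Halt when she stops, when she listens for the $(b+1)$st time, or when $C$ bits have been exchanged. Let $r(x,\beta)$ be the string of bits exchanged, and define the {\it $b$th truncation} of $x$ by
$$\phi_b(x)=\big(r(x,\beta)\big)_{\beta\in\{0,1\}^b}.$$
The map $\phi_b$ takes at most $2^{(C+1)2^b}$ values. The next lemma refines the counting arguments of \cite{O1} according to the number of bits that Bob sends.

\begin{lemma}\label{lem:trunc}
Fix $y$. For $x\in E(y)$, let $b(x)$ be the number of bits that Bob sends on $(x,y)$.
\begin{enumerate}
\item For each $b$, at most $2^{C-b}$ elements $x\in E(y)$ have $b(x)\ge b$.
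\item If $x,x'\in E(y)$ are distinct and $b\ge b(x)$, then $\phi_b(x)\ne\phi_b(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w,w'$ be the transcripts on $(x,y)$ and $(x',y)$, where $x\ne x'$. Bob's actions and output depend only on $y$ and the bits so far. So neither transcript is a prefix of the other, and Bob is listening at the first position where they differ. Before that position, the same player speaks at each step in both transcripts.

It follows that the strings of bits sent by Alice, as $x$ ranges over $E(y)$, form a prefix-free code. If $b(x)\ge b$, the codeword of $x$ has length at most $C-b$. This proves (1).

For (2), let $\beta\in\{0,1\}^b$ begin with the bits that Bob sends on $(x,y)$. Then $r(x,\beta)=w$. The string $r(x',\beta)$ agrees with $w'$ up to and including the first position where $w'$ differs from $w$. So $r(x',\beta)\neq r(x,\beta)$.
\end{proof}

We now hash all the truncations and concatenate the results into a short {\it digest}.

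\begin{proposition}\label{prop:digest}
Let $U$ be a set with $|U|\le2^{C^2-2C-1}$, and let $d=(C+1)C^2$. There are maps $D_u:\MX\to\{0,1\}^d$, $u\in U$, with the following property. For every $y$ there are sets $X_u\subseteq E(y)$ such that $D_u$ is injective on $E(y)\setminus X_u$ and
\begin{equation}\label{eq:total}
\sum_{u\in U}|X_u|\le2(C+1)(C+2)2^C.
\end{equation}
\end{proposition}

\begin{proof}
For each $0\le b\le C$, apply Lemma~\ref{lem:few} to the range of $\phi_b$, with $t=2^{C-b}$ and $r=C^2$. Call the resulting maps $\theta_{b,u}$, and set
$$D_u(x)=\big(\theta_{0,u}(\phi_0(x)),\dots,\theta_{C,u}(\phi_C(x))\big).$$

Fix $y$ and let $Z_b=\{\phi_b(x):x\in E(y),\ b(x)\ge b\}$. By Lemma~\ref{lem:trunc}(1), $|Z_b|\le2^{C-b}$. Put $x$ in $X_u$ if, for $b=b(x)$, the element $\phi_b(x)$ has the same image under $\theta_{b,u}$ as another element of $Z_b$.

By Lemma~\ref{lem:trunc}(2), $\phi_b$ is injective on $\{x:b(x)=b\}$. So these $x$ contribute at most $2((C+1)2^b+1)2^{C-b}\le2(C+2)2^C$ to the sum in (\ref{eq:total}). Summing over $b$ gives (\ref{eq:total}).

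Finally, let $x,x'\in E(y)\setminus X_u$ be distinct, and suppose that $b=b(x)\le b(x')$. Then $\phi_b(x)$ and $\phi_b(x')$ are distinct elements of $Z_b$. Since $x\notin X_u$, their images under $\theta_{b,u}$ differ. Hence $D_u(x)\ne D_u(x')$.
\end{proof}

\section{Upper bound on the cost of bounded interaction}\label{sec:upper}

We take the index set $U$ to be the tree of Bob's possible choices. As he descends the tree, the exceptional set $X_u$ shrinks at the same rate as his set of candidates. A digest therefore never has to be injective before the last round.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $C$ exceeds a large absolute constant. Otherwise Alice sends $\phi_C(x)$, which has bounded length and identifies $x$ by Lemma~\ref{lem:trunc}(2). Set
$$q=2^{\lceil C/(k-1)\rceil},\qquad R=C^4q,\qquad U=[R]\cup[R]^2\cup\dots\cup[R]^k.$$
Since $k\le C$, we have $\log|U|=O(C\log C)$, so Proposition~\ref{prop:digest} gives digests $D_u$ of length $d=(C+1)C^2$. Also $R\ge4(d+2)q$, so Lemma~\ref{lem:split} gives maps $\psi_\sigma$ with $\lambda=O(C)$. All these maps are fixed before the inputs are seen.

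Bob computes the sets $X_u$ for his input $y$. For $u\in U$ let
$$W(u)=\sum_{u'}|X_{u'}|,$$
where $u'$ ranges over the sequences in $U$ that begin with $u$, including $u$ itself. By (\ref{eq:total}), $\sum_{u\in[R]}W(u)\le C^42^C$. So Bob can choose $u_1\in[R]$ with $W(u_1)\le2^C/q$. He sends $u_1$ at the start of his first message.

{\it Rounds $j=1,\dots,k-1$.} Let $E_0=E(y)$, and let $E_j$ be the set of elements of $E(y)$ that are consistent with Alice's first $j$ messages. Suppose that both players know $u_j\in[R]^j$ and that
\begin{equation}\label{eq:W}
W(u_j)\le2^C/q^j.
\end{equation}
Bob applies Lemma~\ref{lem:split} to $Z=D_{u_j}(E_{j-1}\setminus X_{u_j})$. At least $R/2$ indices $\sigma$ split $Z$ as in that lemma. Since $\sum_\sigma W(u_j,\sigma)\le W(u_j)$, one of these indices, say $\sigma_j$, satisfies
$$W(u_j,\sigma_j)\le2W(u_j)/R\le W(u_j)/q.$$
Bob sends $\sigma_j$, and Alice replies with $\psi_{\sigma_j}(D_{u_j}(x))$. Both players set $u_{j+1}=(u_j,\sigma_j)$, which satisfies (\ref{eq:W}) with $j+1$ in place of $j$.

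The digest $D_{u_j}$ is injective outside $X_{u_j}$, and $|X_{u_j}|\le W(u_j)$. Therefore
$$|E_j|\le\frac{2^C}{q^j}+\frac{|E_{j-1}|}{2q}+\lambda.$$
Starting from $|E_0|\le2^C$, induction gives $|E_j|\le2\cdot2^C/q^j+2\lambda$.

{\it Round $k$.} Since $q^{k-1}\ge2^C$, we have $|E_{k-1}|=O(C)$. By (\ref{eq:W}) we also have $|X_{u_k}|\le2^C/q^k<1$, so $D_{u_k}$ is injective on the whole list. We finish by reducing modulo a prime, as in \cite{FKS}. Regard the digests $D_{u_k}(x')$, $x'\in E_{k-1}$, as integers below $2^d$. The product of their pairwise differences has $O(C^2d)=O(C^5)$ prime factors, so some prime $p\le C^{O(1)}$ does not divide it. Bob sends $p$, and Alice sends $D_{u_k}(x)\bmod p$. This identifies $x$, and both messages can be given a fixed length $O(\log C)$.

The total number of bits is
$$k\lceil\log R\rceil+(k-1)\lceil\log(12q)\rceil+O(\log C)=\frac{2k-1}{k-1}\,C+O(k\log C).\qedhere$$
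\end{proof}

Taking $k$ close to $\sqrt{C/\log C}$ gives a protocol with $2C+O(\sqrt{C\log C})$ bits.

\section{Lower bounds}\label{sec:lower}

The lower bounds use two familiar devices. One is to spend a few members of a list to defeat each possible choice of Bob. This is in the spirit of the bounds for cover-free families \cite{EFF}, and of the argument in \cite{EFHKRS,G} that spends one neighbor to restrict the available colors. The other is pointer chasing \cite{PS,NW}, which keeps a protocol with few rounds from finding the part of Alice's input that matters.

A {\it $k$-round scheme of cost $c$} produces strings $\beta_1,\alpha_1,\dots,\beta_k,\alpha_k$, possibly empty, of total length at most $c$. Each $\beta_j$ is a function of $y$ and the earlier strings, and each $\alpha_j$ is a function of $x$ and the earlier strings. The scheme is {\it correct} if, for each $y$, distinct elements of $E(y)$ produce distinct sequences. A protocol with at most $2k$ messages gives a correct scheme of the same cost: we insert empty messages where needed and drop a final message from Bob. We extend the players' functions arbitrarily to all inputs and histories, subject to the bound $c$ on the total length.

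Let $\Sigma$ be a set of even size, let $\Gamma$ be a finite set, and let $X\subseteq\Sigma^N\times\Gamma$ be nonempty. A symbol is {\it common} at coordinate $i\in[N]$ if it appears there in at least $|X|/(2|\Sigma|)$ elements of $X$. The coordinate is {\it fresh} for $X$ if at least half of the symbols are common there. The following entropy estimate is standard.

\begin{lemma}\label{lem:fresh}
If $X$ has density at least $2^{-D}$, then at most $6D$ coordinates fail to be fresh.
\end{lemma}

\begin{proof}
Take a uniform element of $X$. At a coordinate that is not fresh, some half of the symbols has total probability below $1/4$. That coordinate has entropy at most $H(1/4)+\log(|\Sigma|/2)<\log|\Sigma|-1/6$, where $H$ is the binary entropy function. The claim follows from subadditivity of entropy.
\end{proof}

We now define the set $\MS_{k,\ell}$. Let $n$ be the power of two with $\ell^2\le n<2\ell^2$. Alice's input is $x=(x_1,\dots,x_{k+1})$, where $x_j:[n]\to[n]$ for $j\le k$ and $x_{k+1}:[n]\to\{0,1\}^\ell$. A {\it pointer tree} $g$ assigns an element of $[n]$ to every sequence over $[n]$ of length at most $k$. The {\it label} of $x$ under $g$ is $(v_1,\dots,v_k,z)$, where
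$$v_j=x_j(g(v_1,\dots,v_{j-1})),\qquad z=x_{k+1}(g(v_1,\dots,v_k)).$$
Each label belongs to a fraction $n^{-k}2^{-\ell}$ of the inputs. Bob's input is a pair $(g,E)$, where $E$ is a set of inputs with distinct labels under $g$, and his list is $E$.

Bob can learn the label by sending the $k+1$ pointers in turn. Therefore
\begin{equation}\label{eq:easy}
C_{2k+2}(\MS_{k,\ell})\le\ell+(2k+1)\log n.
\end{equation}
Put $\eta=\lceil k\log(2n(3\ell+1))\rceil=O(k\log\ell)$. For $L\le3\ell$ and $j\le k$, there are at most $2^{L+\eta}$ sequences of $j$ strings with total length at most $L$.

A {\it reply rule} assigns an answer $\alpha_j$ to each sequence $\beta_1,\dots,\beta_j$ that Bob can send within the length bound. Its {\it plays} are the resulting complete transcripts. A play is determined by Bob's strings.

\begin{lemma}\label{lem:pointer}
Let $\ell$ be large and $k\le\ell$. Fix Alice's side of a $k$-round scheme of cost $c\le3\ell$. There are a pointer tree $g$, a reply rule, and a set of inputs $X_\pi$ for each play $\pi$, such that:
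\begin{enumerate}
\item every $x\in X_\pi$ answers Bob's strings as in $\pi$;
\item $X_\pi$ has density at least $2^{-a(\pi)-\eta}$, where $a(\pi)$ is the total length of the answers;
\item the labels of all elements of $X_\pi$ begin with the same $v\in[n]^k$, and coordinate $g(v)$ of $x_{k+1}$ is fresh for $X_\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on the number $j$ of rounds. At stage $j$, the tree $g$ is defined on sequences of length at most $j$. To each $\beta_1,\dots,\beta_j$ we have attached answers, of total length $a$ say, a sequence $v\in[n]^j$, and a set $X$. The elements of $X$ give these answers and have labels beginning with $v$. The set $X$ has density at least $2^{-a}(2n(3\ell+1))^{-j}$, and coordinate $g(v)$ of $x_{j+1}$ is fresh for $X$. At stage $0$ we take all inputs and define $g$ arbitrarily on the empty sequence.

Suppose that $j<k$, and fix $\beta_{j+1}$. For each of the at least $n/2$ common symbols $v'$ at coordinate $g(v)$, consider the elements of $X$ that have this symbol. Since $\sum_{|\alpha|\le c}2^{-|\alpha|}\le3\ell+1$, some answer $\alpha$ is given by at least a fraction $2^{-|\alpha|}/(3\ell+1)$ of them. Let $X(v')$ be the set of those that give it. This set has the density required at stage $j+1$.

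As $c+\eta=O(\ell\log\ell)\le n/12$, Lemma~\ref{lem:fresh} shows that at least half of the coordinates of $x_{j+2}$ are fresh for $X(v')$. Choose $g$ uniformly and independently on the sequences of length $j+1$. The sets $X(v')$ do not depend on these choices. So with probability at least $1-2^{-n/2}$, there is a $v'$ for which $g(v,v')$ is fresh for $X(v')$. There are at most $2^{c+\eta}<2^{n/2}$ sequences $\beta_1,\dots,\beta_{j+1}$, so one choice of $g$ works for all of them. For each sequence we keep such a $v'$, together with its answer and its set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By (\ref{eq:easy}), it suffices to show that no $k$-round scheme of cost $c=2\ell-3\eta-7\ge0$ is correct for $\MS_{k,\ell}$. Apply Lemma~\ref{lem:pointer}. We construct a set $E$ with distinct labels that contains two elements of every $X_\pi$. Given such a set, let Bob play against the reply rule on input $(g,E)$, and let $\pi$ be the resulting play. The two elements of $E\cap X_\pi$ both produce the transcript $\pi$, so the scheme is not correct.

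Call a play {\it short} if Bob sends at most $\ell-\eta-3$ bits in it. There are at most $2^{\ell-3}$ short plays. By (3), each $X_\pi$ contains at least $2^{\ell-1}$ different labels. So we can greedily put two elements of $X_\pi$ into $E$ for each short play, never repeating a label. This uses at most $2^{\ell-2}$ labels. For each unused label, we then add to $E$ an independent uniformly random input with that label.

Let $\pi$ be a play that is not short. Then $a(\pi)\le c-\ell+\eta+3$, so $X_\pi$ has density at least $2^{-\ell+\eta+4}$. By (3), at least $2^{\ell-2}$ unused labels are each carried by at least a fraction $2^{-\ell-1}$ of $X_\pi$. For each of them, the random input with that label lies in $X_\pi$ with probability at least $2^{-\ell+\eta+3}$.

Divide these labels into two groups of size at least $2^{\ell-3}$. A given group contributes no element of $X_\pi$ with probability at most $\exp(-2^\eta)\le\exp(-n)$. There are fewer than $2^{n/2}$ plays, so the required $E$ exists.
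\end{proof}

For fixed-length protocols, the same construction constrains every initial part of the conversation. If Bob's messages have lengths $s_1,\dots,s_k$ and Alice's have lengths $t_1,\dots,t_k$, we write $B_j=s_1+\dots+s_j$ and $T_j=t_1+\dots+t_j$.

\begin{lemma}\label{lem:schedule}
Let $\ell$ be large and $k\le\ell$. A fixed-length $k$-round protocol for $\MS_{k,\ell}$ with at most $3\ell$ bits satisfies $B_j+T_k-T_j\ge\ell-1$ for all $0\le j\le k$.
\end{lemma}

\begin{proof}
We may assume that $B_j\le\ell-1$. Apply Lemma~\ref{lem:pointer} to the scheme in which all messages after round $j$ are empty. For each of the $2^{B_j}$ plays in which Bob's strings have the prescribed lengths, put $2^{\ell-1-B_j}$ elements of $X_\pi$ into $E$. By (3), this can be done greedily with distinct labels. On input $(g,E)$, some $2^{\ell-1-B_j}$ elements of $E$ produce the same first $j$ rounds. Alice's remaining $T_k-T_j$ bits must distinguish them.
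\end{proof}

Theorem~\ref{thm:fixed} combines Lemma~\ref{lem:schedule} with a second family of lists, which penalizes any long message from Alice. Its proof is given in Appendix~\ref{app:fixed}.

\section{Conclusion}

For every $k\ge2$ we have shown that
$$2\le\rho_{2k}\le2+\frac1{k-1},\qquad 2+\frac1{10k}\le\rho^*_{2k}\le2+\frac1{k-1}.$$
Thus the worst-case price of limiting interaction is asymptotically $2$ throughout the range from $\omega(1)$ to $o(C/\log C)$ messages.

We have not determined $\rho_m$ for any single $m\ge4$, and Theorem~\ref{thm:upper} does not improve on \cite{NOS} for four or five messages. We also have not proved that $\rho_m>2$ when message lengths may vary. The proof of Theorem~\ref{thm:fixed} uses fixed lengths to bound the number of Bob's continuations from each position, and we do not know how to remove this assumption.

\appendix
\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

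Fix $k$, let $\ell$ be large, and put $e=\lfloor\ell/(10k)\rfloor$. Asymptotic notation in this appendix may depend on $k$. From now on, $n$ is a prime with $\ell^3\le n\le2\ell^3$. For $z\in\{0,1\}^\ell$, let $P_z$ be the polynomial over $\BF_n$ with coefficient vector $z$.

Suppose that the strings $z$ are given weights in $[0,1]$ with total $\Omega\ge n$. A value $v\in\BF_n$ is {\it heavy} at a point $p\in\BF_n$ if $\{z:P_z(p)=v\}$ has weight at least $\Omega/(2n)$. The point $p$ is {\it good} if it has at least $\ell^2/8$ heavy values.

\begin{lemma}\label{lem:good}
At least half of the points are good.
\end{lemma}

\begin{proof}
Sample $z,z'$ independently in proportion to the weights, and take $p$ uniform. Then $P_z(p)=P_{z'}(p)$ with probability at most $1/\Omega+(\ell-1)/n\le\ell/n$. So for at least half of the points $p$, this probability is at most $2\ell/n$. The heavy values carry at least half of the weight. By Cauchy--Schwarz, such a point has at least $n/(8\ell)\ge\ell^2/8$ of them.
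\end{proof}

For $0\le a<\ell-3e$ we define a set $\MS'_a$. Put $w=\ell-a-3e$, and let $H$ be the set of tables $h:[2^{3e}]\to\{0,1\}^w$. Alice holds $(z,h)\in\{0,1\}^\ell\times H$. A {\it route} $g$ assigns a point to each sequence over $\BF_n$ of length at most $k$. The {\it leaf} of $z$ is $(v_1,\dots,v_{k+1})$, where $v_i=P_z(g(v_1,\dots,v_{i-1}))$.

Bob holds a route, a marking of each leaf as {\it plain} or {\it grouped}, and a list $E$ satisfying two conditions.
\begin{itemize}
\item The elements of $E$ with plain leaves have distinct strings $z$.
\item Among the elements of $E$ with grouped leaves, the first $a$ bits of $z$ determine $z$. For each such $z$, there is a coordinate at which the tables paired with $z$ are all different.
\end{itemize}
The players can find the leaf, and Bob can announce its mark, with $O(\log\ell)$ bits. In the plain case Alice then sends $z$. In the grouped case she sends the first $a$ bits of $z$, Bob sends the coordinate, and she sends the entry. Hence $C_\infty(\MS'_a)\le\ell+O(\log\ell)$.

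\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\MS$ be the disjoint union of $\MS_{k,\ell}$ and all the sets $\MS'_a$, with both players knowing which part they are in. Then $C_\infty(\MS)\le\ell+O(\log\ell)$. We show that $\MS$ has no fixed-length $k$-round protocol with at most $2\ell+e$ bits, which proves the theorem.

Suppose that it has one. Lemma~\ref{lem:schedule} gives $T_k\ge\ell-1$ and $B_k\ge\ell-1$. Combining that lemma with $B_k+T_k\le2\ell+e$, we get
\begin{equation}\label{eq:sched}
T_k\le\ell+e+1,\qquad B_k-B_i\le\ell+e+1-T_i\quad(0\le i\le k).
\end{equation}
Choose $j$ with $t_j\ge(\ell-1)/k\ge10e-1$, and put $a=T_{j-1}+3e$. Then $w=\ell-T_{j-1}-6e$, and
\begin{equation}\label{eq:rest}
0\le T_k-T_j\le w-3e+2.
\end{equation}
In particular $\MS'_a$ is defined. We construct an input of Bob in $\MS'_a$ on which the protocol fails.

\medskip
{\it Step 1: a tree of answers.} For each $z$ we keep a nonempty set $H_z\subseteq H$. It starts as $H$ and is shrunk from time to time, and its successive values are its {\it versions}.

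We build a tree depth first. An ordinary node $u$ of depth $i$ records $i$ rounds of a transcript, pairs $(p_1,v_1),\dots,(p_i,v_i)$, and a set $Z(u)$ of strings $z$ with $P_z(p_{i'})=v_{i'}$ for all $i'\le i$. Let $f_z(u)$ be the fraction of tables $h$ in the current $H_z$ for which $(z,h)$ gives the answers recorded in $u$. The {\it weight} of $z$ at $u$ is $f_z(u)$ if $i<j$, and $\min(1,2^{2e}f_z(u))$ if $i\ge j$.

We maintain the invariant that, on entering $u$, the set $Z(u)$ has weight at least
$$\Omega_i=\begin{cases}2^{\ell-T_i}(8n)^{-i}&\text{if }i<j,\\2^{\ell-T_i+2e}(8n)^{-i}&\text{if }i\ge j.\end{cases}$$
This holds at the root, where $Z(u)=\{0,1\}^\ell$. By (\ref{eq:sched}) and (\ref{eq:rest}), every $\Omega_i$ is at least $2^{e-o(\ell)}$, and so exceeds $n+1$.

Suppose first that $u$ has depth $k$. The strings with $f_z(u)<2^{-2\ell}$ have total weight at most $1$. So we can choose $n$ strings $z\in Z(u)$ with $f_z(u)\ge2^{-2\ell}$, which we call the {\it witnesses} of $u$. For each of them we shrink $H_z$ to the tables that give the answers in $u$. We call $u$ a {\it collision node}.

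Now suppose that $u$ has depth $i<k$. Define good points and heavy values using the weights of $Z(u)$ on entry. For each good point $p$, each value $v$ that is heavy at $p$, and each $\beta\in\{0,1\}^{s_{i+1}}$ in turn, we create and explore one child, which records $(p,v)$ and $\beta$. Let $Z$ be the set of $z\in Z(u)$ such that $P_z(p)=v$ and $H_z$ has been shrunk fewer than $2^{2e}$ times since we entered $u$.

A shrinking below $u$ makes $f_z(u)=1$, so no weight at $u$ has decreased. By (\ref{eq:sched}), there are at most $n^{2k+1}2^{\ell+e+1-T_i}$ shrinkings below $u$. So the limit on shrinkings excludes at most $n^{2k+1}2^{\ell-e+1-T_i}\le\Omega_i/(4n)$ strings. Hence $Z$ currently has weight at least $\Omega_i/(4n)$ at $u$.

For each $z$, the fractions $f_z(u,\beta,\alpha)$ sum to $f_z(u)$ as $\alpha$ ranges over the $2^{t_{i+1}}$ answers. There are three cases.
\begin{enumerate}
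\item Suppose that $i+1\ne j$. The weight is a subadditive function of the fraction, so some answer gives $Z$ weight at least $\Omega_{i+1}$. We create an ordinary child with this answer and the set $Z$.
\item Suppose that $i+1=j$, and that the fractions $f_z(u,\beta,\alpha)$ with $z\in Z$ that are below $2^{-2e}$ have sum at least $\Omega_{j-1}/(8n)$. Each of these fractions is multiplied by $2^{2e}$ in the new weight. So some answer gives $Z$ weight at least $\Omega_j$, and we again create an ordinary child.
\item Otherwise $i+1=j$, and at least $\Omega_{j-1}/(8n)$ strings $z\in Z$ have an answer $\alpha_z$ with $f_z(u,\beta,\alpha_z)\ge2^{-2e}$. The child is then a terminal {\it group node} of depth $j$. It records these {\it candidates} $z$, their answers $\alpha_z$, and the current versions of their sets $H_z$.
\end{enumerate}

The tree has $2^{O(\ell)}$ nodes. A witness of a collision node belongs to the set $Z$ at each of the $k$ steps from the root. So every $H_z$ is shrunk at most $k2^{2e}$ times in all, and every version has density at least $2^{-2\ell k2^{2e}}$ in $H$.

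\medskip
{\it Step 2: the groups.} For each prefix in $\{0,1\}^a$, independently choose a uniform $z$ with that prefix, a uniform $r\in\{0,\dots,k2^{2e}\}$, and a uniform coordinate $\iota\in[2^{3e}]$. Let $V$ be the $r$th version of $H_z$, or the empty set if there is none. For each symbol that occurs at coordinate $\iota$ in $V$, independently choose a uniform table of $V$ with that symbol. Let $G_z$ be the set of chosen tables.

A candidate $z$ of a group node is a {\it witness} of that node if $z$ was chosen and more than $2^{T_k-T_j}$ tables in $G_z$ give the recorded answers, including $\alpha_z$.

Condition on $z$ and its recorded version $V$ being chosen. Let $Y\subseteq V$ be the set of tables that give those answers, so that $|Y|\ge2^{-2e}|V|$. Since $6(2\ell k2^{2e}+2e)\le2^{3e-1}$, Lemma~\ref{lem:fresh} shows that $\iota$ is fresh for $Y$ with probability at least $1/2$. Suppose that it is. At most a quarter of the symbols occur at $\iota$ in more than $4\cdot2^{-w}|V|$ tables of $V$. So there are at least $2^{w-2}$ symbols for which the chosen table lies in $Y$ with probability at least $2^{-2e-3}$. By the Chernoff bound and (\ref{eq:rest}), with probability at least $1/2$ we have
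$$|G_z\cap Y|\ge2^{w-2e-6}>2^{T_k-T_j}.$$

The expected number of witnesses of a group node is therefore at least
$$\frac{\Omega_{j-1}}{8n}\cdot2^{a-\ell}\cdot\frac1{k2^{2e}+1}\cdot\frac14=2^{e-o(\ell)}.$$
Different prefixes contribute independently. By the Chernoff bound and a union bound, we can fix the choices so that every group node has at least $n$ witnesses.

\medskip
{\it Step 3: the route.} At a terminal node, define good points by giving weight $1$ to each witness. Say that a node of depth $i$ is {\it on the route} $g$ if $p_{i'}=g(v_1,\dots,v_{i'-1})$ for all $i'\le i$, and $g(v_1,\dots,v_i)$ is a good point of the node.

We choose $g$ one level at a time, starting with a good point of the root. Consider a nonterminal node of depth $i$ on the route, and a message $\beta$. It has at least $\ell^2/8$ children with this message, with point $g(v_1,\dots,v_i)$, and with distinct values $v_{i+1}$. Choose the next level of $g$ at random. By Lemma~\ref{lem:good}, each of these children is on the route with probability at least $1/2$, independently of the others. There are only $2^{O(\ell)}$ pairs of a node and a message. So we can fix $g$ such that every nonterminal node on the route has a child on the route for every message.

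The witnesses of a terminal node on the route have at least $\ell^2/8$ different leaves. Mark the leaves uniformly at random. By another union bound, we can arrange that every such node has two witnesses with plain leaves and one with a grouped leaf.

\medskip
{\it Step 4: the list.} For each $z$ with a plain leaf, put into $E$ one pair $(z,h)$ with $h$ in the final version of $H_z$. For each $z$ chosen in Step 2 that has a grouped leaf, put $\{z\}\times G_z$ into $E$. Together with the route and the marking, this is a valid input for Bob.

Follow Bob's messages on this input from the root, always moving to a child on the route, until a terminal node is reached. If it is a collision node, its two witnesses with plain leaves give two elements of $E$ with the same transcript. If it is a group node, its witness with a grouped leaf gives more than $2^{T_k-T_j}$ elements of $E$ with the same first $j$ rounds. Alice has only $T_k-T_j$ bits left, so two of these elements have the same transcript. In both cases the protocol fails.
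\end{proof}

\begin{thebibliography}{99}

\bibitem{ACZ} R. Ahlswede, N. Cai and Z. Zhang. On interactive communication. {\it IEEE Trans. Inform. Theory} 43 (1997), 22--37.

\bibitem{EFF} P. Erd\H{o}s, P. Frankl and Z. F\"uredi. Families of finite sets in which no set is covered by the union of $r$ others. {\it Israel J. Math.} 51 (1985), 79--89.

\bibitem{EFHKRS} P. Erd\H{o}s, Z. F\"uredi, A. Hajnal, P. Komj\'ath, V. R\"odl and \'A. Seress. Coloring graphs with locally few colors. {\it Discrete Math.} 59 (1986), 21--34.

\bibitem{FKS} M. Fredman, J. Koml\'os and E. Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. {\it J. ACM} 31 (1984), 538--544.

\bibitem{G} N. Golowich. Coloring chains for compression with uncertain priors. arXiv:1707.03132, 2017.

\bibitem{HS} E. Haramaty and M. Sudan. Deterministic compression with uncertain priors. {\it Algorithmica} 76 (2016), 630--653.

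\bibitem{KS} D. Kleitman and J. Spencer. Families of $k$-independent sets. {\it Discrete Math.} 6 (1973), 255--262.

\bibitem{NOS} M. Naor, A. Orlitsky and P. Shor. Three results on interactive communication. {\it IEEE Trans. Inform. Theory} 39 (1993), 1608--1615.

\bibitem{NW} N. Nisan and A. Wigderson. Rounds in communication complexity revisited. {\it SIAM J. Comput.} 22 (1993), 211--219.

\bibitem{O1} A. Orlitsky. Worst-case interactive communication I: Two messages are almost optimal. {\it IEEE Trans. Inform. Theory} 36 (1990), 1111--1126.

\bibitem{O2} A. Orlitsky. Worst-case interactive communication II: Two messages are not optimal. {\it IEEE Trans. Inform. Theory} 37 (1991), 995--1005.

\bibitem{O3} A. Orlitsky. Average-case interactive communication. {\it IEEE Trans. Inform. Theory} 38 (1992), 1534--1547.

\bibitem{PS} C. Papadimitriou and M. Sipser. Communication complexity. {\it J. Comput. System Sci.} 28 (1984), 260--269.

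\bibitem{ZX} Z. Zhang and X.-G. Xia. Three messages are not optimal in worst case interactive communication. {\it IEEE Trans. Inform. Theory} 40 (1994), 3--10.

\end{thebibliography}

\end{document}
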